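\documentclass[preprint,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{The generalized second law at both horizons of an accelerating universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a flat accelerating universe containing $N$ quantized Maxwell fields and a classical dark sector with a time-dependent equation of state. The radiation is assigned its renormalized von Neumann entropy and need not be in equilibrium. Its semiclassical backreaction, including the trace anomaly, is kept without any expansion about de Sitter space. We prove that the generalized second law holds at both the apparent horizon and the event horizon if the dark sector obeys the weak energy condition and $NH^2\le2\times10^{-5}$ in Planck units. At the event horizon an averaged energy condition is enough, and the first law survives as a Clausius inequality. The proof rests on a new bound of Stefan--Boltzmann type for the flux of von Neumann entropy through a light cone. The breakdown of the second law reported earlier at the event horizon is traced to the use of Gibbs' equation at the horizon temperature.
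\end{abstract}

\maketitle

\section{Introduction}

Observations show that the expansion of the universe is accelerating \cite{obs}. The dark energy (DE) responsible may be a cosmological constant, or it may have an equation of state that evolves in time. If the acceleration persists, each observer is surrounded by an event horizon, through which matter and its entropy are lost.

For black holes, Bekenstein proposed that such losses are compensated by the growth of the horizon area \cite{bek}. This generalized second law (GSL) was extended to de Sitter (dS) space by Gibbons and Hawking \cite{gh}. Away from dS space the event horizon differs from the apparent horizon, and one has to ask which of them obeys the laws of thermodynamics.

The first law is known to hold at the apparent horizon \cite{first}. Wang, Gong and Abdalla \cite{wga} compared the two horizons for holographic DE, taking the entropy of the interior from Gibbs' equation at the horizon temperature. They found that both laws hold at the apparent horizon and that both fail at the event horizon. Later work treated other equations of state \cite{zhou}, or restored the laws at the event horizon by redefining its entropy or temperature \cite{chak}. In all these studies the entropy of the interior is fixed by a prescription. There are also positive results for the event horizon when matter has a hydrodynamic entropy current \cite{davies,fmw}. That description ends once the wavelength of the radiation reaches the horizon size, as it must in an asymptotically dS universe.

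For the von Neumann entropy of quantum fields, Wall proved the GSL from the monotonicity of relative entropy \cite{wall}. His proof and its extensions \cite{alg} are perturbative about a stationary horizon. On an expanding horizon one argues that the area term dominates as $G\to0$, but this gives no statement at fixed $G$ that is uniform in time and in the state. The cosmological GSL of Bousso and Engelhardt \cite{be} assumes quantum focusing, a restricted form of which has been established in braneworld and two-dimensional models \cite{rqfc}. Recently Gong, Kim, Lee and Shin \cite{gkls} derived a quantum Clausius relation at the apparent horizon for the conformal vacuum on a prescribed background. They left open both the GSL and excited states.

In this paper we prove the GSL at both horizons for quantized electromagnetic radiation, at fixed $G$ and arbitrarily far from dS space. The results are Eqs.~(\ref{gslA}) and (\ref{gslE}). Monotonicity of relative entropy turns out to be too weak for this purpose, and the main step is the stronger estimate (\ref{main}). We obtain it by combining a quantum energy inequality of the Fewster--Eveson type \cite{qei} with a variational formula for the derivative of relative entropy. That formula was conjectured by Wall \cite{ant}, proved by Ceyhan and Faulkner \cite{cf}, and recently freed from a finite energy assumption by Faulkner \cite{faulkner}. Entropy inequalities have been used in the opposite direction, to bound energy, in \cite{converse}, and speed limits for the entanglement of large regions were given in \cite{speed}.

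\section{The First Law at the two horizons}

We set $G=\hbar=1$ and consider the metric $ds^2=-dt^2+a^2d{\bf x}^2=a^2(-d\eta^2+d{\bf x}^2)$ with $H=\dot a/a>0$. There are two separately conserved sources. One is a classical dark sector with total density $\rho_c$ and pressure $P_c$, within which DE and dark matter may interact. The other consists of $N$ free quantum Maxwell fields, in a state whose expected stress tensor is homogeneous and isotropic. Relative to the conformal vacuum this tensor is traceless and conserved, so $\rho_r=3P_r=\rho_0/a^4$.

The conformal vacuum contributes through the trace anomaly. We take the total renormalized coupling of the squared Ricci scalar to vanish, so that the field equations are of second order. With $\rho=\rho_c+\rho_r$ and $P=P_c+P_r$ they read \cite{lidsey,gkls}
\be\label{fried}
H^2-\frac{\gamma}{2}H^4=\frac{8\pi}{3}\rho,\qquad \dot\rho=-3H(\rho+P),\qquad \gamma=\frac{31N}{90\pi}.
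\ee
For the same couplings, the generalized entropy of a sphere of physical radius $R$ in the conformal vacuum is, up to a constant \cite{gkls},
\be\label{S0}
S_0(R)=\pi R^2-\frac{31N}{45}\ln R,\qquad \frac{dS_0}{dR}=2\pi\kappa R,\qquad \kappa=1-\frac{\gamma}{R^2}.
\ee
The horizon radii are $R_A=1/H$ and $R_E=a\int_t^\infty dt'/a(t')$, and we use the usual temperatures $T_X=1/(2\pi R_X)$, $X=A,E$.

We assume that
\be\label{small}
NH^2\le2\times10^{-5}.
\ee
For $N=1$ this allows $H$ up to about $5\times10^{16}$ GeV. For statements about the event horizon we assume that $R_E$ is finite and that (\ref{small}) also holds at all later times. The latter is automatic if $\rho+P\ge0$.

\subsection{The apparent horizon}

Let $\epsilon=\dot R_A=-\dot H/H^2$. Differentiating (\ref{fried}) gives
\be\label{firstA}
T_A\dot S_0(R_A)=\kappa_A\epsilon=4\pi R_A^2(\rho+P).
\ee
The right-hand side is the energy flux used in \cite{first,wga}. This is the known first law with its logarithmic correction \cite{lidsey}.

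\subsection{The event horizon for a time-dependent equation of state}

The event horizon depends on the future, so we should compare its growth with the future flux. For a quantity $q$, regarded as a function of the scale factor, define
\be\label{avg}
\overline q=\int_0^1q(a/y)\,dy .
\ee
The definition of $R_E$, and an integration by parts using energy conservation, give
\be\label{ids}
R_E=\overline{R_A},\qquad \rho-\overline\rho=3\,\overline{(\rho+P)} .
\ee
There is no boundary term at $y=0$ because $\rho$ is bounded. By (\ref{small}) and (\ref{ids}), $\kappa>0.999$ at both horizons.

Write the Friedmann equation as $f(R_A)=8\pi\rho/3$, with $f(R)=R^{-2}-\gamma R^{-4}/2$. This function is convex for $R^2>5\gamma/3$, which covers the range (\ref{small}). Jensen's inequality then gives $f(R_E)\le8\pi\overline\rho/3$. Hence
\be
8\pi\overline{(\rho+P)}\le f(R_A)-f(R_E)=\kappa_E(H^2-R_E^{-2})-\frac{\gamma}{2}(H^2-R_E^{-2})^2 .
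\ee
In terms of $n=HR_E$ it follows that
\be\label{jensen}
\kappa_E(n^2-1)\ge8\pi R_E^2\,\overline{(\rho+P)} .
\ee
Since $\dot R_E=n-1$, this is
\be\label{firstE}
\frac{T_A+T_E}{2}\,\dot S_0(R_E)\ge4\pi R_E^2\,\overline{(\rho+P)} .
\ee
Thus the event horizon obeys a Clausius inequality, with the averaged flux and the mean of the two temperatures. No energy condition was used. The terms we dropped are of second order in the departure from dS space, so (\ref{firstE}) is an equality at first order. For example, for constant $0<\epsilon<1$ and $\gamma=0$, the ratio of its two sides is $(1-\epsilon/2)(1+2\epsilon)$.

\section{Quantum entropy and the Second Law}

We first explain the negative result of \cite{wga}. There $\gamma=0$, and the entropy $S$ inside the event horizon is defined by $T_EdS=d(\rho V)+PdV$. This gives $T_E\dot S=-4\pi R_E^2(\rho+P)=R_E^2\dot H$. Using $\dot R_E/R_E=H-1/R_E$ we find
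\be\label{gibbs}
\frac{d}{dt}(S+\pi R_E^2)=2\pi R_E^3\,\frac{d^2\ln R_E}{dt^2}.
\ee
Suppose that $\dot R_E>0$ at some time and that (\ref{gibbs}) is non-negative from then on. Then $R_E$ grows at least exponentially, so $\int^\infty dt/R_E$ converges. This is impossible, because $d\ln(R_E/a)/dt=-1/R_E$ and $R_E/a\to0$. The prescription therefore violates the GSL, at some time, for every growing event horizon, whatever the DE model. We now replace it by the entropy of the quantum state.

\subsection{The entropy of the radiation inside a sphere}

By conformal invariance, the state of the Maxwell fields defines a state on all of Minkowski space $(\eta,{\bf x})$, with constant energy density $\rho_0$ and no momentum density. The observables in a ball of comoving radius $r$ are those of its causal diamond. Let $D$ be the relative entropy of the state with respect to the vacuum on this diamond. The expectation value of the vacuum modular Hamiltonian is \cite{modular}
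\be\label{K}
K=2\pi\int_{|{\bf x}|<r}\frac{r^2-{\bf x}^2}{2r}\,\rho_0\,d^3x=\frac{8\pi^2}{15}\rho_0r^4=\frac{8\pi^2}{15}\rho_rR^4 ,
\ee
where $R=ar$. The von Neumann entropy in excess of its vacuum value is $\Delta S=K-D$ \cite{casini}. The generalized entropy is therefore
\be\label{Sgen}
S^{\rm gen}=S_0(R)+K-D .
\ee
For now the dark sector carries no entropy. We add that of dark matter at the end of this section.

We assume that the state is Hadamard, and that on each diamond it is normal with $D<\infty$. It need not be thermal, Gaussian or stationary. Black body radiation is included. Indeed, it is a Gaussian mixture of coherent states of smooth classical fields. On a diamond each of these agrees with a coherent state localized in a larger diamond, where its relative entropy equals its modular energy. The mean of this energy is finite, so $D<\infty$ by monotonicity and convexity.

Let a prime on $D$ or $\Delta S$ denote $d/dr$ with one tip of the diamond held fixed, so that the sphere moves along a light cone. Our assumptions are invariant under translations, dilations and time reflection. It is thus enough to estimate $rD'$ for the unit diamond
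\be
\cO=\{|u|<1,\ |v|<1\},\qquad u=\eta-x,\quad v=\eta+x,\quad x=|{\bf x}|,
\ee
with the future tip fixed. Consider the conformal Killing vector
\be\label{xi}
\xi=(1-u)^2\partial_u+(1-v)^2\partial_v,\qquad \xi^\eta=(1-\eta)^2+x^2,
\ee
and let $\cE$ be its generator on Fock space. The inversion $(u,v)\mapsto(1/(1-u),1/(1-v))$ turns $\xi$ into the time translation, so $\cE\ge0$ is the Hamiltonian of the inverted frame. It maps the diamond of radius $r$ with the same future tip to the forward light cone with apex at time $s=1/(2r)$.

We use the following results (Theorem 1 and Sec.~2.3 of \cite{faulkner}, which build on \cite{cf}). Let $\cA_s=e^{is\cE}\cA_0e^{-is\cE}$ be a decreasing family of von Neumann algebras, with $\cE\ge0$ and with an invariant, cyclic and separating vacuum. For a normal state, let $\Theta(s)$ be the infimum of $\langle\cE\rangle$ over all vectors which reproduce the state on $\cA_s$. Then:
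\begin{itemize}
\item[(i)] On any open interval where $D$ is finite, $\Theta$ is finite and $-dD/ds=2\pi\Theta$.
\item[(ii)] If $\Theta$ is finite, the canonical purification of the state (its representative in the natural cone) has $\langle\cE\rangle=2\Theta$.
\item[(iii)] A vector $\psi$ with finite $\langle\cE\rangle_\psi$ obeys $\Theta+\Theta_{\rm out}=\langle\cE\rangle_\psi$, where $\Theta_{\rm out}$ is the corresponding infimum for the state of $\psi$ on the commutant of $\cA_s$.
\end{itemize}
The algebras of our forward cones form such a family. At $r=1$, (i) gives
\be\label{ant}
D'=\pi\Theta .
\ee
Monotonicity of relative entropy is the statement $\Theta\ge0$. To improve on it we must show that the energy present in $\cO$ cannot be cancelled by negative energy outside $\cO$.

\subsection{An energy inequality for the Maxwell field}

We regard the fields as defined on the Einstein cylinder, where the causal complement of $\cO$ is another diamond, $\cO_{\rm out}$. We work at first with finite combinations of Fock states of the normal modes of the cylinder. These form a core for $\cE$.

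Split the normal ordered stress tensor as $T=T^{(0)}+T^{(2)}$, where $T^{(0)}$ conserves photon number and $T^{(2)}$ creates or destroys pairs. Each part is conserved, traceless and conformally covariant. For an inertial observer with velocity $e_0$ and a null vector $\ell=e_0+e_3$, each Maxwell field contributes
\be
\tfrac12:\!E_3^2+B_3^2+(E_1-B_2)^2+(E_2+B_1)^2\!:
\ee
to $T(\ell,e_0)$. So $T(\ell,e_0)=\sum_j:\!X_j^2\!:$ with Hermitian fields $X_j$. If $X_j^+$ is the annihilation part, then $T^{(0)}(\ell,e_0)=2\sum_j(X_j^+)^\dagger X_j^+\ge0$. In particular $T^{(0)}$ obeys the dominant energy condition. Along the worldline, with proper time $t$,
\be\label{comm}
\sum_j[X_j^+(t),X_j^+(t')^\dagger]=\frac{N}{2\pi^2}\int_0^\infty\omega^3e^{-i\omega(t-t')}d\omega .
\ee

Let $h$ be real, smooth and of compact support, and put $Y_j(\alpha)=\int h(t)e^{i\alpha t}X_j^+(t)dt$. For $0\le\lambda\le1$ the operator
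\be
[Y_j(\alpha)+\lambda Y_j(-\alpha)^\dagger]^\dagger[Y_j(\alpha)+\lambda Y_j(-\alpha)^\dagger]+(1-\lambda^2)Y_j(-\alpha)^\dagger Y_j(-\alpha)
\ee
is positive. We normal order it, sum over $j$ and apply $\pi^{-1}\int_0^\infty d\alpha$. By Parseval's theorem the normal ordered part becomes $\int h^2(T^{(0)}+\lambda T^{(2)})(\ell,e_0)dt$. By (\ref{comm}) the commutator contributes
\be
\frac{\lambda^2N}{2\pi^3}\int_0^\infty\! d\alpha\int_0^\infty\! d\omega\,\omega^3|\hat h(\omega+\alpha)|^2=\frac{\lambda^2N}{8\pi^3}\int_0^\infty\omega^4|\hat h(\omega)|^2d\omega ,
\ee
where $\hat h(\omega)=\int he^{i\omega t}dt$. Therefore
\be\label{qei}
\int h^2\,(T^{(0)}+\lambda T^{(2)})(\ell,e_0)\,dt\ge-\frac{\lambda^2N}{8\pi^2}\int\ddot h^2dt .
\ee
For $\lambda=1$ this is the standard inequality and argument \cite{qei}. It holds in all Hadamard states, and taking $h$ very wide shows that $\rho_0\ge0$. The freedom to take $\lambda$ small will be needed when $K$ is small.

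We next apply (\ref{qei}) to worldlines filling a neighbourhood of $\cO$. Fix $0<\delta\le1$, and define $c$ and $b$ by
\be
e^{-c}=\frac{4\delta}{19},\qquad b=\coth\frac c2 .
\ee
On the diamond of radius $b$ concentric with $\cO$, set
\be\label{coord}
v=b\tanh\frac{\tau+\chi}{2},\qquad u=b\tanh\frac{\tau-\chi}{2}.
\ee
The metric is conformal to $-d\tau^2+d\chi^2+\sinh^2\!\chi\,d\Omega^2$, the diamond $\cO$ is the region $|\tau|+\chi<c$, and
\be\label{xihyp}
\xi=\frac{2}{\sinh c}\sum_\pm\sinh^2\!\Big(\frac{\tau\pm\chi-c}{2}\Big)\ell_\pm,\qquad \ell_\pm=\partial_\tau\pm\partial_\chi .
\ee
Multiplying this metric by $e^{2\tau}$ gives the Milne wedge of flat space. There the lines of fixed position are inertial, with proper time $e^\tau$. The vacuum is conformally invariant, and orthonormal components of $T$ in the hyperbolic frame are $e^{4\tau}$ times those in the Milne frame. So (\ref{qei}), applied to $e^{3\tau/2}h$, gives on every such line
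\be\label{qeihyp}
\int h^2\,(T^{(0)}+\lambda T^{(2)})(\ell_\pm,\partial_\tau)\,d\tau\ge-\frac{\lambda^2N}{8\pi^2}J[h],\qquad
J[h]=\int\Big(h_{\tau\tau}^2+\frac52h_\tau^2+\frac9{16}h^2\Big)d\tau .
\ee

For an even function $g(\tau)$ and a constant $\zeta$, integration by parts gives
\be\label{J}
J\Big[g\sinh\frac{\tau+\zeta}{2}\Big]=\frac{J_*}{2}\cosh\zeta-\frac12\int(g_{\tau\tau}^2+g_\tau^2)d\tau,\qquad
J_*=\int(g_{\tau\tau}^2+2g_\tau^2)\cosh\tau\,d\tau .
\ee
We choose $g=(315/256)^{1/2}(1-\tau^2)^2$ for $|\tau|<1$, and $g=0$ elsewhere. Then
\be
\int g^2d\tau=1,\qquad \int(g_{\tau\tau}^2+2g_\tau^2)d\tau=\frac{75}{2},\qquad \int\tau^2(g_{\tau\tau}^2+2g_\tau^2)d\tau=\frac{37}{2}.
\ee
Since $\cosh\tau\le1+0.55\,\tau^2$ on this interval, $J_*<48$.

Let $\Sigma_\tau$ be the sphere $\chi=c+1$ at time $\tau$. For $|\tau|<1$ it lies in $\cO_{\rm out}$. Let $F$ be the flux of $T_{ab}\xi^b$ through the ball $\chi\le c+1$, averaged over $\tau$ with weight $g^2$. Let $F_{\rm out}$ be the averaged flux through the rest of a Cauchy surface of the cylinder. The current is conserved, so these fluxes depend only on the spheres, and $F_{\rm out}$ is localized in $\cO_{\rm out}$.

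We insert (\ref{xihyp}) in $F$, and use (\ref{qeihyp}) and (\ref{J}) with $\zeta=\pm\chi-c$. The two values of $J$ add up to at most $J_*\cosh c\cosh\chi$. Integrating with the measure $4\pi\sinh^2\!\chi\,d\chi$ we obtain $F^{(0)}+\lambda F^{(2)}\ge-\lambda^2Q$, where
\be\label{Q}
\pi Q=\frac{NJ_*}{3}\coth c\,\sinh^3(c+1)<2e^3N\,\frac{377}{345}\Big(\frac{19}{4\delta}\Big)^3<\frac{4M}{\delta^3},\qquad M=1200N .
\ee
The total flux is $\cE$, which conserves photon number. Thus $F^{(0)}+F^{(0)}_{\rm out}=\cE$ and $F^{(2)}+F^{(2)}_{\rm out}=0$. Also $F^{(0)}_{\rm out}\ge0$, because $\xi$ is causal and future directed. It follows that
\be\label{out}
\cE-\lambda F_{\rm out}=F^{(0)}+\lambda F^{(2)}+(1-\lambda)F^{(0)}_{\rm out}\ge-\lambda^2Q .
\ee

The conformal reflection $(u,v)\mapsto(1/u,1/v)$ exchanges $\cO$ and $\cO_{\rm out}$. It reverses both time and $\xi$, so it preserves $\cE$. Applying it to (\ref{out}) gives
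\be\label{in}
\cE\ge\lambda F_{\rm in}-\lambda^2Q ,
\ee
where $F_{\rm in}$ is the averaged flux through the balls in $\cO$ bounded by the reflected spheres.

We need these inequalities for all vectors with finite $\langle\cE\rangle$. Approximate $g$ in the Sobolev norm $H^2$ by a smooth, even, normalized function supported inside $(-1,1)$, and average the position $\chi=c+1$ of the spheres smoothly over a short interval. This changes the constants by arbitrarily small amounts, which the strict inequalities in (\ref{Q}), and in (\ref{x0}) below, absorb. Evaluated on balls of constant $\eta$, $F_{\rm in}$ is then the stress tensor smeared with a smooth test tensor of compact support in $\cO$.

Such a Wick square obeys the usual energy bound $\pm F_{\rm in}\le C(\cE+1)$, uniformly in a mollification of the fields. To see this, go to the inverted frame. The number conserving part is bounded by a multiple of the Hamiltonian, and the kernel of the pair part is $\sqrt{\omega\omega'}$ times a bounded, rapidly decreasing function. Hence (\ref{in}) extends by continuity to all vectors with finite $\langle\cE\rangle$, and for these $\langle F_{\rm in}\rangle$ is determined by the two-point function in $\cO$. The same statements hold for $F_{\rm out}$ in $\cO_{\rm out}$ by reflection. They hold for $F$ in the diamond of radius $b$, with $\cE$ replaced by the generator belonging to that diamond.

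\subsection{Bounds on the entropy flux}

We now evaluate the fluxes in our state. By (\ref{xi}) and (\ref{K}), the flux $\Phi$ through a ball of radius $x$ at time $\eta$ is given by
\be\label{flux}
\pi\Phi=4K\,\frac{5(1-\eta)^2x^3+3x^5}{8},
\ee
where $K$ refers to the unit diamond. On the spheres $\Sigma_\tau$ and on their reflections, $x$ is even in $\tau$ and $\eta$ is odd. The term linear in $\eta$ therefore averages to zero. Define $x_0=\tanh(c/2)/\tanh((c+1)/2)$. Then
\be\label{x0}
1-x_0=\frac{2e^{-c}(1-e^{-1})}{(1+e^{-c})(1-e^{-c-1})}<\frac{4\delta}{15},
\ee
since the denominator exceeds one.

By (\ref{coord}) and the concavity of $\tanh$, the radius of $\Sigma_\tau$ is $x=(|u|+v)/2\le1/x_0$. Its time obeys $|\eta|<x-1$, so $1+\eta^2\le x^2$. The reflected sphere has radius $(|u|^{-1}+v^{-1})/2\ge1/x\ge x_0$. Using Bernoulli's inequality in (\ref{flux}) we find
\be\label{fluxes}
\pi\langle F_{\rm in}\rangle\ge4K(1-\delta),\qquad \pi\langle F\rangle\le4K\Big(1-\frac{4\delta}{15}\Big)^{-5}.
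\ee

All vectors of finite $\langle\cE\rangle$ in the infimum defining $\Theta$ have the same $\langle F_{\rm in}\rangle$. For $K>0$, Eqs.~(\ref{ant}), (\ref{Q}), (\ref{in}) and (\ref{fluxes}) therefore give
\be
1-\frac{D'}{4K}\le1-\lambda(1-\delta)+\frac{\lambda^2M}{K\delta^3}.
\ee
Put $\nu=27K/(625M)$. If $\nu\le1$ we take $\delta=3/5$ and $\lambda=\nu$, and the right-hand side is $1-\nu/5$. If $\nu\ge1$ we take $\delta=\frac35\nu^{-1/4}$ and $\lambda=1$, and it is $\frac45\nu^{-1/4}$. In both cases it is at most $(1+4\nu/5)^{-1/4}$. Moreover $4\nu/5\ge K/(35000N)$.

For the apparent horizon we also need an upper bound on $D'$. Let $\psi$ be the canonical purification of the state on the diamond of radius $b$. The two tips of that diamond have generators $\cE_\pm$, with vector fields $(b\mp u)^2\partial_u+(b\mp v)^2\partial_v$. By (i), (ii) and their time reflections, both have finite expectation values in $\psi$. Their sum is a Hamiltonian of the cylinder, and it dominates $\cE$ because $2(b^2+u^2)\ge(1-u)^2$. So $\langle\cE\rangle_\psi$ is finite and equals $\langle F\rangle_\psi+\langle F_{\rm out}\rangle_\psi$.

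Equation (\ref{out}) with $\lambda=1$ gives $\Theta_{\rm out}\ge\langle F_{\rm out}\rangle_\psi-Q$. By (iii),
\be
\Theta=\langle\cE\rangle_\psi-\Theta_{\rm out}\le\langle F\rangle_\psi+Q .
\ee
Since $F$ is localized where $\psi$ agrees with our state, (\ref{fluxes}) applies. Taking $\delta=1/2$ and using $(15/13)^5<2.05$, we get $D'\le8.2K+38400N$.

We restore the scale and use $r\Delta S'=4K-rD'$. We have shown that \emph{for every sphere, and along both its future and its past light cone,}
\be\label{main}
-4.2K-38400N\;\le\;r\Delta S'\;\le\;\frac{4K}{(1+K/K_0)^{1/4}},\qquad K_0=35000N .
\ee
For $K=0$ the upper bound is just monotonicity.

On an ingoing light cone $\dot r=-1/a$, so (\ref{K}) and (\ref{main}) imply
\be\label{SB}
-\frac{1}{4\pi R^2}\frac{d\Delta S}{dt}\le16\,N^{1/4}\rho_r^{3/4}.
\ee
For black body radiation in the hydrodynamic limit, the left-hand side is the entropy density, $1.20\,N^{1/4}\rho_r^{3/4}$. Up to the numerical factor, the Stefan--Boltzmann law thus bounds the entropy flux out of equilibrium and for spheres of any size.

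\subsection{The second law at the apparent horizon}

Suppose that $\rho_c\ge0$ and $\rho_c+P_c\ge0$, so that $\epsilon\ge0$. The comoving radius $r=1/(aH)$ obeys $dr/d\eta=\epsilon-1$. The future tip $\eta+r$ of the diamond therefore moves at the rate $\epsilon$, and the past tip $\eta-r$ at the rate $2-\epsilon$.

By (\ref{main}), $0\le rD'\le\Gamma$ for either tip, where $\Gamma=8.2K+38400N$. Moving one tip outwards increases $r$ by half its displacement. So $D$ is locally Lipschitz, and at almost all times
\be
\dot D\le\frac{H\Gamma}{2}\,[\epsilon+\max(\epsilon-2,0)]\le H\epsilon\Gamma .
\ee
Together with $\dot K=4H(\epsilon-1)K$ this gives
\be\label{stepA}
\dot S^{\rm gen}_A\ge\dot S_0-4HK-H\epsilon\,(4.2K+38400N).
\ee

We compare the last two terms with $\dot S_0=2\pi\kappa_AR_A^2H\epsilon$. The first law (\ref{firstA}) and $\rho+P\ge4\rho_r/3$ give
\be
\dot S_0=8\pi^2HR_A^4(\rho+P)\ge20HK ,
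\ee
so $4HK\le\dot S_0/5$. Next, $\rho_r\le3H^2/8\pi$ gives $K\le\pi R_A^2/5$, and (\ref{small}) gives $38400N\le0.245\,\pi R_A^2$. Hence
\be
H\epsilon\,(4.2K+38400N)\le1.085\,\pi R_A^2H\epsilon\le0.55\,\dot S_0 .
\ee
Inserting both estimates in (\ref{stepA}) leaves $\dot S_A^{\rm gen}\ge\dot S_0/4$. Therefore, \emph{if (\ref{small}) holds, $\rho_c\ge0$ and $\rho_c+P_c\ge0$, the GSL holds at the apparent horizon:}
\be\label{gslA}
T_A\,\dot S_A^{\rm gen}\ge\pi R_A^2(\rho+P)\ge0 .
\ee
This applies in decelerating as well as accelerating eras.

\subsection{The second law at the event horizon}

Here we suppose only that $\overline{(\rho_c+P_c)}\ge0$ at the time considered. For the radiation, (\ref{avg}) gives $\overline{(\rho_r+P_r)}=4\rho_r/15$. The inequality (\ref{jensen}) becomes
\be\label{mu}
n^2\ge1+\mu_r+\mu_c,\qquad \mu_r=\frac{4K}{\pi\kappa_ER_E^2},\qquad \mu_c=\frac{8\pi R_E^2}{\kappa_E}\,\overline{(\rho_c+P_c)} .
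\ee
The event horizon is a light cone with fixed future tip, so $d\Delta S/dt=-r\Delta S'/R_E$. By (\ref{S0}) and (\ref{main}),
\be\label{stepE}
\dot S^{\rm gen}_E\ge2\pi\kappa_ER_E\Big(n-1-\frac{\theta\mu_r}{2}\Big),\qquad \theta=(1+K/K_0)^{-1/4}.
\ee

Monotonicity of relative entropy alone would give (\ref{stepE}) with $\theta=1$, and that is not sufficient. For instance, take radiation with density parameter $\Omega_r$ together with a cosmological constant, and neglect $\gamma$. Then $n=\int_0^1[1-\Omega_r(1-y^4)]^{-1/2}dy$ and $\mu_r=4\Omega_rn^2/5$. At late times $n-1-\mu_r/2=-4\Omega_r^2/75+O(\Omega_r^3)$ is negative, and in the radiation era it is close to $-2n^2/5$.

The factor $\theta$ removes both difficulties. By (\ref{small}) we have $4K_0H^2\le2.8<\pi\kappa_E$, and so $\mu_rn^2=4KH^2/(\pi\kappa_E)\le K/K_0$. Using also $1+\mu_r\le n^2$,
\be
\Big(\frac{1+\sqrt{1+\mu_r}}{2}\Big)^4\le\Big(1+\frac{\mu_r}{2}\Big)^2\le1+\mu_rn^2\le\theta^{-4}.
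\ee
It follows that $\theta\mu_r/2\le\sqrt{1+\mu_r}-1$. By (\ref{mu}), the bracket in (\ref{stepE}) is then at least
\be
n-\sqrt{1+\mu_r}=\frac{n^2-1-\mu_r}{n+\sqrt{1+\mu_r}}\ge\frac{\mu_c}{2n}.
\ee
Therefore, \emph{if (\ref{small}) holds from the time considered onwards and $\overline{(\rho_c+P_c)}\ge0$, the GSL holds at the event horizon:}
\be\label{gslE}
T_A\,\dot S_E^{\rm gen}\ge4\pi R_E^2\,\overline{(\rho_c+P_c)}\ge0 .
\ee

The right-hand sides of (\ref{gslA}) and (\ref{gslE}) leave room for entropy in the dark sector. Let that sector consist of DE obeying the weak energy condition and of dust, with density $\rho_m\propto a^{-3}$ and entropy density $s_m\propto a^{-3}$. The dust entropy inside either horizon changes at the rate $4\pi R^2s_m\,dr/d\eta\ge-4\pi R^2s_m$. Since $\overline{\rho_m}=\rho_m/4$, both right-hand sides are at least $\pi R^2\rho_m$. Both laws thus remain true with the dust entropy included, provided the mass per unit entropy satisfies $\rho_m/s_m\ge4T_A$.

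\section{Conclusions and discussions}

We have shown that the generalized entropy of a flat accelerating universe with quantized electromagnetic radiation does not decrease at the apparent horizon or at the event horizon. The horizon entropy is the usual one, and no temperature is assigned to the interior. The DE model enters only through an energy condition. Subject to (\ref{small}), the same estimates cover the radiation era, the matter era and the final stage in which the photon wavelength exceeds the horizon. To our knowledge the GSL had not been proved in this setting at fixed gravitational coupling.

The second law therefore does not single out the apparent horizon, as was suggested in \cite{wga}. By (\ref{gibbs}), the violation found there follows from the Gibbs prescription for any growing event horizon. The two horizons do differ in their first laws: (\ref{firstA}) is an equality that is local in time, whereas (\ref{firstE}) is an inequality involving the future.

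The energy conditions cannot simply be dropped. In the conformal vacuum $\Delta S=0$, and by (\ref{firstA}) the GSL at the apparent horizon is then equivalent to $\rho_c+P_c\ge0$. If in that state $\rho_c+P_c<0$ at all later times, then $R_E=\overline{R_A}<R_A$, and the GSL fails at the event horizon too. A transient phantom phase is allowed by (\ref{gslE}) as long as the average stays non-negative. The results do not depend on the treatment of the electromagnetic edge modes \cite{edge}. Omitting them adds $(N/3)\ln R$ to (\ref{S0}), and both radii are non-decreasing under our assumptions.

Our statements are exact within the semiclassical model (\ref{fried}), (\ref{Sgen}). They do not cover gravitons, spatial curvature, higher curvature couplings or inhomogeneous stress tensors, and the constants have not been optimized. Apart from the value of the anomaly, the particular form of the Maxwell field entered through the energy estimates of Sec.~III\,B. The essential input for extending the result to interacting conformal radiation would be an inequality like (\ref{in}), and we do not know whether one holds.

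\end{document}
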